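\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title{H\"older exponents and spectra of singularities for\\ modular forms with arbitrary multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the pointwise H\"older exponent, at every real point, of the fractional integrals of any vector-valued modular form of positive weight and moderate growth for a cofinite Fuchsian group, and we compute the whole spectrum of singularities. Pastor did this for unimodular scalar multipliers on subgroups of the modular group. We make no assumption on the multiplier. When it is irreducible the spectrum is a Legendre transform, and cusp forms may be multifractal. When it is reducible that formula can fail, and we replace it by a variational formula valid in all cases.
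\end{abstract}

\section{Introduction}

The series
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac{a_n}{n^\alpha}\,e^{2\pi inx},
\end{equation}
where the $a_n$ are the Fourier coefficients of a modular form $f$ of weight $r$, defines a continuous but very irregular function once $\alpha$ is large enough. The best known case, attributed to Riemann, comes from Jacobi's theta function. Jaffard \cite{Ja}, completing work of Duistermaat \cite{Du} and of Holschneider and Tchamitchian \cite{HT}, found its H\"older exponent at every point. He also found its spectrum of singularities, that is, the Hausdorff dimension of the set where each exponent occurs.

Other forms were studied in \cite{Ch,MS,CPR}. Pastor \cite{Pa} then settled both questions for every form with a unimodular multiplier and rational cusp parameters on a subgroup of finite index of the modular group. Broucke and Vindas \cite{BV} simplified his proof at irrational points. There the exponent is $\alpha-r/2$ if $f$ is a cusp form. Otherwise it is $\alpha-r+r/\tau_x$, where $\tau_x$ is the exponent of approximation of $x$ by rationals at which $f$ is not cuspidal. Thus, apart from the rationals, the graph of the spectrum is a point or a segment.

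These results depend on the invariance of $(\Im z)^{r/2}|f(z)|$, which many natural functions lack. Examples are forms with a non-unimodular multiplier \cite{KM1}, derivatives of modular forms, and products of modular forms with logarithms of modular units. All of them are components of vector-valued forms with a non-unitary multiplier. The coefficients of such forms are estimated in \cite{KM2,BBF}, but as far as we know the local regularity of \eqref{eq:series} has not been determined for them.

We determine the exponents and the spectrum for an arbitrary multiplier and an arbitrary cofinite group. The exponent now depends on the growth of the multiplier along a geodesic, as well as on the excursions of that geodesic into the cusps. The answer changes even for scalar cusp forms: unless the multiplier is unimodular, they have a whole interval of exponents on both sides of $\alpha-r/2$. For irreducible multipliers the spectrum is a Legendre transform, as the multifractal formalism predicts. This is false in general, and already for $\Delta\log(\vartheta_4/\vartheta_3)$.

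Several ideas come from earlier work. The passage between the growth of $f$ and the regularity of \eqref{eq:series} is a version of the wavelet criteria of \cite{HT,Ja,Pa}, proved directly as in \cite{BV}. Joining words by connectors from a finite set is borrowed from Feng's work on products of matrices \cite{Fe}. Related spectra were computed for limiting modular symbols by Kesseb\"ohmer and Stratmann \cite{KS}, and for affine curves by B\'ar\'any, Kiss and Kolossv\'ary \cite{BKK}. Spectra with a linear and a curved part, caused by Diophantine approximation, appear in the work of Barral and Seuret \cite{BS}.

The results are stated in \S\ref{sec:results}. After the lemmas of \S\ref{sec:lemmas}, we find the exponents in \S\ref{sec:local}. In \S\ref{sec:words} we develop the tools for the spectrum, which is computed in \S\ref{sec:spectrum}. Examples occupy \S\ref{sec:scalar} and \S\ref{sec:log}.

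\section{Notation and main results}\label{sec:results}

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if also $B\ll A$. For $z,w$ in the upper half-plane $\HH$ we put $y=\Im z$ and $Y=\Im w$. The hyperbolic distance is $\dist$, and $|\gamma|=\dist(i,\gamma i)$. A scalar or vector function $\varphi$ belongs to $\mathcal C^s(x)$ if $\varphi(u)-Q(u)\ll|u-x|^s$ near $x$ for some polynomial $Q$. Its H\"older exponent $\beta(x)$ is the supremum of these $s$. We write $\dim_H$ for Hausdorff dimension, with $\dim_H\emptyset=-\infty$.

Fix a discrete group $\Gamma\subset\PSL_2(\R)$ of finite covolume and a weight $r>0$. For $\gamma\in\PSL_2(\R)$ put $f|\gamma=(\gamma')^{r/2}f\circ\gamma$, with any choice of branch. A \emph{modular form} is a holomorphic column vector $F$ on $\HH$, with linearly independent components, such that
\[
F|\gamma=\rho(\gamma)F\quad(\gamma\in\Gamma),\qquad \|F(z)\|\ll e^{A\dist(i,z)},
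\]
for some matrices $\rho(\gamma)$ and some constant $A$. The multiplier $\rho$ is a representation up to unimodular scalars. These scalars affect no norm and we ignore them.

Let $\A$ be the algebra spanned by $\rho(\Gamma)$, and $V$ the space spanned by the components of $F$. Each $f\in V$ is $vF$ for a unique row vector $v$. We put $\|f\|=\|v\|$, and note that $f|\gamma=v\rho(\gamma)F$. We say that $f$ \emph{generates} $V$ if the functions $f|\gamma$ span $V$.

Choose a representative $\ca$ of each orbit of cusps, if there are any. Choose $\sigma_\ca\in\PSL_2(\R)$ so that $\tau_\ca:\sigma_\ca w\mapsto\sigma_\ca(w+1)$ generates the stabilizer of $\ca=\sigma_\ca\infty$. We shall see that
\begin{equation}\label{eq:cusp}
(F|\sigma_\ca)(w)=e^{wN_\ca}\big(c_\ca+E_\ca(w)\big),
\end{equation}
where $N_\ca\in\A$ is nilpotent, $c_\ca$ is a constant vector and $E_\ca$ decays exponentially as $Y\to\infty$. We call $F$ a cusp form if every $c_\ca$ is zero. Put
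\[
\ell_+=\limsup_{|\gamma|\to\infty}\frac{\log\|\rho(\gamma)\|}{|\gamma|},\qquad
\ell_0=\max\Big(\{\ell_+\}\cup\{r/2+j:\ N_\ca^jc_\ca\neq0\text{ for some }\ca\}\Big).
\]
From now on $\alpha>\alpha_0:=r/2+\ell_0$. The fractional integral of $f\in V$ is
\[
f_\alpha(x)=\int_0^1t^{\alpha-1}f(x+it)\,dt,
\]
and $F_\alpha$ is defined in the same way. If $f=\sum_{\lambda\ge0}a_\lambda e^{2\pi i\lambda z}$, then a positive multiple of $f_\alpha$ differs by a real analytic function from the Abel sum of $\sum_{\lambda>0}a_\lambda\lambda^{-\alpha}e^{2\pi i\lambda x}$. So the two have the same exponents.

\begin{theorem}[Local regularity]\label{thm:local}
Let $f=vF\neq0$, and let $\beta$ be the H\"older exponent of $f_\alpha$, $\Re f_\alpha$ or $\Im f_\alpha$.
\begin{enumerate}
\item If $x$ is not a cusp, then
\[
\beta(x)=\alpha-\limsup_{y\to0^+}\frac{\log|f(x+iy)|}{\log(1/y)}.
\]
\item If $x=\gamma\ca$ with $\gamma\in\Gamma$, let $J$ and $m$ be the degrees in $w$ of the polynomials $v\rho(\gamma)e^{wN_\ca}$ and $v\rho(\gamma)e^{wN_\ca}c_\ca$, where $\deg0=-\infty$. Then
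\[
\beta(x)=\min(2\alpha-r-J,\ \alpha-r-m).
\]
\end{enumerate}
\end{theorem}

For scalar multipliers, Corollary~\ref{cor:cf} expresses part 1 through the continued fraction of $x$.

The cusps form a countable set and contribute finitely many exponents. We therefore define the spectrum of singularities by
\[
d(\delta)=\dim_H\{x\in\R:\ x\text{ is not a cusp and }\beta(x)=\delta\}.
\]
For $t\in\R$, let $P(t)$ be the abscissa of convergence in $s$ of
\begin{equation}\label{eq:poincare}
\sum_{\gamma\in\Gamma}\|\rho(\gamma)\|^te^{-s|\gamma|}.
\end{equation}
Since $\Gamma$ has finite covolume, $P(0)=1$.

\begin{theorem}[Spectrum, irreducible multipliers]\label{thm:irred}
If $\rho$ is irreducible, in particular if $F$ is scalar, then the spectrum of $F_\alpha$ is
\[
d(\delta)=\inf_{t\in\R}\big(\max\{P(t),t\ell_0\}-t\ell\big),\qquad \ell=\alpha-r/2-\delta.
\]
\end{theorem}

For a unimodular scalar multiplier $P\equiv1$, and $\ell_0$ is $0$ for cusp forms and $r/2$ otherwise. In the second case we get $d(\delta)=2+2(\delta-\alpha)/r$ on $[\alpha-r,\alpha-r/2]$. This is Pastor's spectrum \cite[Theorem 6]{Pa}.

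The general case needs more notation. By Wedderburn's theorem $\A=\mathcal S\oplus\Rad$, where $\Rad$ is the radical and the subalgebra $\mathcal S$ is a direct sum of full matrix algebras. Let $e_\nu$ be their identity elements, and let $\rho_\nu(\gamma)$ be the component of $\rho(\gamma)$ in the $\nu$-th one. The $\rho_\nu$ are the irreducible constituents of $\rho$. Define $P_\nu$ by \eqref{eq:poincare} with $\rho_\nu$ in place of $\rho$, and put
\[
K_\nu=\{(g,h):\ |g|\le\ell_0,\ h\ge0,\ h+tg\le P_\nu(t)\text{ for all }t\ge0\}.
\]

A \emph{route} is a finite sequence of \emph{legs}. The $a$-th leg has a duration $L_a\ge0$ and a pair of rates $(g_a,h_a)$, and $\sum L_a=1$. Routes are assembled from three kinds of labelled pieces, in which $j\ge0$ is an integer:
\begin{itemize}
\item[(I)] one leg with rates in $K_\nu$, labelled $e_\nu$;
\item[(II)] two legs of equal duration with rates $(j,0)$ and then $(0,1)$, labelled $N_\ca^j$;
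\item[(III)] only at the end of the route, one leg with rates $(r/2+j,0)$, labelled $N_\ca^jc_\ca$.
\end{itemize}
The successive labels must satisfy
\begin{equation}\label{eq:adm}
X_1\A X_2\A\cdots\A X_p\neq\{0\}.
\end{equation}
The \emph{gain} of the route is $\sum L_ag_a$. Its \emph{value} is the largest $s$ such that $\sum_{a\le b}L_a(h_a-s)\ge0$ for every $b$.

A route describes a long geodesic segment. On each leg, $g$ is the rate of growth of $F$ and $h$ is the entropy of the segments that achieve it. A piece of kind II is an ascent into a cusp followed by a descent, and a piece of kind III is an ascent alone.

Let $D_+(\ell)$ be the supremum of the values of the routes of gain at least $\ell$, or $-\infty$ if there are none. Let $D_-(\ell)=\inf_{t\le0}(P(t)-t\ell)$.

\begin{theorem}[Spectrum, arbitrary multipliers]\label{thm:general}
Put $\ell=\alpha-r/2-\delta$. For every modular form $F$, the spectrum of $F_\alpha$ is
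\[
d(\delta)=\min\{D_-(\ell),D_+(\ell)\}.
\]
If $D_+(\ell)\neq-\infty$, it is attained by a route with at most $2\dim V$ pieces. If $D_+(\ell)<1$ and $f$ generates $V$, then the spectra of $f_\alpha$, $\Re f_\alpha$ and $\Im f_\alpha$ also take the value $D_+(\ell)$ at $\delta$.
\end{theorem}

\begin{remark}
When $\dim V>1$ and $D_+(\ell)=1$, we do not determine the spectrum of an individual component. It can differ from that of $F_\alpha$; see \S\ref{sec:log}. We treat only the pointwise exponent, and not the two local exponents also computed in \cite{Pa}.
\end{remark}

\section{Preliminary lemmas}\label{sec:lemmas}

Put $\Phi_f(z)=y^{r/2}|f(z)|$ and $\Phi_F(z)=y^{r/2}\|F(z)\|$. Then $\Phi_f(\gamma z)=\Phi_{f|\gamma}(z)$, and the next lemma replaces the invariance of $\Phi_f$.

\begin{lemma}\label{lem:thick}
Fix an integer $k\ge0$ and $R>0$. Uniformly for $f\in V$, $\gamma\in\Gamma$ and $\dist(x_0+iy_0,\gamma i)\le R$,
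\[
\max_{y_0\le y\le2y_0}y^{r/2+k}|f^{(k)}(x_0+iy)|\asymp\|f|\gamma\|.
\]
\end{lemma}

\begin{proof}
The map $w\mapsto x_0+y_0w$ equals $\gamma b$, with $b$ in a fixed compact subset of $\PSL_2(\R)$. With $\varphi=f|\gamma$, the left side is $\max_{1\le Y\le2}Y^{r/2+k}|(\varphi|b)^{(k)}(iY)|$. This is continuous in $(\varphi,b)$ and homogeneous in $\varphi$. By compactness it suffices to show that $\varphi|b$ is not a polynomial when $0\ne\varphi\in V$.

Suppose it is. Whenever $\xi=\gamma^{-1}b\infty$ is finite, $\varphi|\gamma$ is $(z-\xi)^{-r}$ times a nonzero polynomial in $1/(z-\xi)$. So it is unbounded near $\xi$ and near no other real point. As $\gamma$ varies over $\Gamma$, $\xi$ takes infinitely many values. This gives infinitely many linearly independent elements of $V$, which is impossible.
\end{proof}

The lemma and the growth of $F$ show that $\ell_+<\infty$. Considering also $\gamma^{-1}$, we get $\ell_+\ge0$ and
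\begin{equation}\label{eq:twosided}
\big|\log\|\rho(\gamma)\|\big|\le(\ell_++o(1))|\gamma|.
\end{equation}
The same bound holds for $\rho_\nu(\gamma)$, and for $f|\gamma$ with $f\neq0$ fixed. In particular $P$ and $P_\nu$ are finite, and $(-\ell_0,1)\in K_\nu$.

We drop the subscript $\ca$ when only one cusp is involved.

\begin{lemma}[Expansion at the cusps]\label{lem:cusp}
The expansion \eqref{eq:cusp} holds, with $E(w)\ll e^{-\kappa Y}$ for $Y\ge1$ and some $\kappa>0$. We have $\rho(\tau^n)=U^ne^{nN}$ and $E(w+1)=UE(w)$, where $U\in\A$ commutes with $N$ and its powers $U^n$, $n\in\Z$, are bounded. If $N^j\ne0$, then $j\le2\ell_+$ and $P(t)\ge(1+tj)/2$ for $t\ge0$.
\end{lemma}

\begin{proof}
We have $(F|\sigma)(w+1)=\rho(\tau)(F|\sigma)(w)$. Let $\rho(\tau)=Ue^N$ be the Jordan decomposition. Both $U$ and $N$ are polynomials in $\rho(\tau)$. Since $|\tau^n|=2\log|n|+O(1)$, \eqref{eq:twosided} shows that the eigenvalues of $U$ are unimodular.

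The function $e^{-wN}(F|\sigma)(w)$ is multiplied by $U$ when $w$ increases by $1$. So it has a Fourier expansion with real frequencies in each eigenspace of $U$. The growth of $F$ excludes negative frequencies, and $c$ is the constant term. The last assertions follow from $\|\rho(\tau^n)\|\gg|n|^j$.
\end{proof}

Fix $Y_0\ge8$ so large that the horoballs $\gamma\sigma_\ca\{Y>Y_0\}$ are at mutual distance at least $1$ and do not contain $i$. Their complement, the \emph{thick part}, is within bounded distance of $\Gamma i$. Suppose a geodesic segment starts in the thick part and ends at a point $z$ of a horoball. Write
\begin{equation}\label{eq:entry}
z=\gamma\sigma_\ca w,
\end{equation}
choosing $\gamma\in\Gamma$ so that the point where the segment enters this horoball corresponds to $0\le\Re w<1$. Then $\gamma i$ is at bounded distance from the point of entry, and the distance from there to $z$ is $\log(|w|^2/Y)+O(1)$.

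\begin{lemma}\label{lem:growth}
For every $\eps>0$ we have $\Phi_F(z)\ll e^{(\ell_0+\eps)\dist(i,z)}$. In particular $F(z)\ll y^{-\alpha_0-\eps}$ on bounded sets, and $Y^\alpha E_\ca(w)$ is bounded on $\HH$.
\end{lemma}

\begin{proof}
In the thick part this follows from \eqref{eq:twosided}. Otherwise use \eqref{eq:entry} for the segment from $i$ to $z$. It suffices to show that $Y^{r/2}\|(F|\sigma)(w)\|\ll(|w|^2/Y)^{\ell_0}$. If $N^jc\neq0$, then
\[
Y^{r/2}|w|^j=(|w|/Y)^jY^{r/2+j}\le(|w|/Y)^{2\ell_0}Y^{\ell_0}.
\]
The terms involving $E$ are $O(|w|^{2\ell_0}Y^{r/2}e^{-\kappa Y})$, which is also acceptable. For the last assertion, reduce to $0\le\Re w<1$ by Lemma~\ref{lem:cusp}.
\end{proof}

Hence $f_\alpha(z)=\int_0^1t^{\alpha-1}f(z+it)\,dt$ is holomorphic in $\HH$ and continuous up to $\R$.

\begin{lemma}\label{lem:criterion}
Let $f\in V$, $x\in\R$ and $\beta>0$.
\begin{enumerate}
\item If $y^\alpha f(z)\ll|z-x|^\beta$ as $z\to x$, then $f_\alpha\in\mathcal C^{\beta'}(x)$ for all $\beta'<\beta$.
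\item If $\Re f_\alpha$ or $\Im f_\alpha$ is in $\mathcal C^\beta(x)$, then $y^{\alpha+k}f^{(k)}(z)\ll|z-x|^\beta$ as $z\to x$, for every integer $k>\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By Lemma~\ref{lem:growth}, $y^\alpha f(z)\ll y^\eta$ on bounded sets for some $0<\eta<\beta$. A weighted geometric mean of the two bounds gives
\[
f(z)\ll y^{\eta'-\alpha}|z-x|^{\beta'-\eta'},
\]
where $\eta'>0$ and $\beta'\notin\Z$ is as close to $\beta$ as we like. In the integral defining $f_\alpha(x+u)$, the range $t\le4|u|$ contributes $O(|u|^{\beta'})$.

For $t>4|u|$, expand $f(x+u+it)$ in powers of $u$ up to order $n=\lfloor\beta'\rfloor$. By Cauchy's estimates $f^{(j)}(x+it)\ll t^{\beta'-\alpha-j}$, and the remainder is $O(|u|^{n+1}t^{\beta'-\alpha-n-1})$. The remainder contributes $O(|u|^{\beta'})$. So does extending the integrals $u^j\int t^{\alpha-1}f^{(j)}(x+it)\,dt$, $j\le n$, to $0<t<1$.

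2) We may suppose $\Re f_\alpha(u)-Q(u)\ll|u-x|^\beta$, with $Q$ a real polynomial. By the reflection principle,
\[
f_\alpha(z)-Q(z)-\frac1{\pi i}\int_{x-1}^{x+1}\frac{\Re f_\alpha(u)-Q(u)}{u-z}\,du
\]
continues holomorphically across $(x-1,x+1)$. Since $|u-x|^\beta\ll|u-z|^\beta+|z-x|^\beta$, we obtain $f_\alpha^{(n)}(z)\ll y^{-n}|z-x|^\beta$ for $n>\beta$, $|\Re z-x|\le1/2$ and $y\le2$.

For an integer $M>\alpha$ we have
\[
\int_0^1s^{M-\alpha-1}f_\alpha^{(M)}(z+is)\,ds=Cf(z)+\psi(z),
\]
with $C\neq0$ and $\psi$ holomorphic for $\Im z>-1$. Indeed, the part $s+t\le1$ of the double integral is a nonzero multiple of $\int_0^1u^{M-1}f^{(M)}(z+iu)\,du$, which we integrate by parts. Differentiating $k$ times gives
\[
f^{(k)}(z)\ll1+\int_0^1s^{M-\alpha-1}(y+s)^{-M-k}(|z-x|+s)^\beta\,ds\ll y^{-\alpha-k}|z-x|^\beta.\qedhere
\]
\end{proof}

\section{Local regularity}\label{sec:local}

Put $\alpha'=\alpha-r/2$, so that $\alpha'>\ell_0$. If $x$ is not a cusp, define
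\[
\ell_f(x)=\limsup_{y\to0^+}\frac{\log\Phi_f(x+iy)}{\log(1/y)},
\]
and define $\ell_F(x)$ likewise. The vertical ray ending at $x$ returns to the thick part at arbitrarily small heights. So Lemma~\ref{lem:thick}, \eqref{eq:twosided} and Lemma~\ref{lem:growth} give $|\ell_f(x)|\le\ell_0$ for $f\ne0$. Part 1 of Theorem~\ref{thm:local} says that $\beta(x)=\alpha'-\ell_f(x)$. The main point is that a bound on the ray extends to all directions.

\begin{lemma}\label{lem:ray}
Suppose that $x$ is not a cusp, $0<\beta<2\alpha'$, and $y^\alpha f(x+iy)\ll y^\beta$ for $0<y\le1$. Then $y^\alpha f(z)\ll|z-x|^\beta$ as $z\to x$.
\end{lemma}

\begin{proof}
Let $z_0=x+i|z-x|$, so that $\cosh\dist(z,z_0)=|z-x|/y$. If $z_0$ is in the thick part, take $\gamma\in\Gamma$ with $\gamma i$ at bounded distance from $z_0$. Lemma~\ref{lem:thick} gives $\|f|\gamma\|\ll|z-x|^{\beta-\alpha'}$, and Lemma~\ref{lem:growth} gives $\Phi_f(z)\ll\|f|\gamma\|(|z-x|/y)^{\alpha'}$. The claim follows.

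Now let $z_0$ lie in the horoball $\gamma\sigma\{Y>Y_0\}$. Since $x$ is not a cusp, this horoball is small when $z$ is close to $x$. In the variable $w=(\gamma\sigma)^{-1}z$, the vertical line through $x$ is a semicircle. Its endpoints $\xi_1,\xi_2$ correspond to $\infty$ and $x$, and $n=|\xi_1-\xi_2|>16$. For a suitable constant multiple $\tilde f=vF|\sigma$ of $f|\gamma\sigma$,
\[
\frac{y^\alpha|f(z)|}{|z-x|^\beta}=\frac{Y^\alpha|\tilde f(w)|}{W(w)},\qquad W(w)=|w-\xi_1|^{\beta_1}|w-\xi_2|^{\beta_2},
\]
where $\beta_1=2\alpha'-\beta>0$ and $\beta_2=\beta$. By hypothesis this quotient is $O(1)$ on the arc of the semicircle where $Y\ge1/2$. The ratio $|w-\xi_2|/|w-\xi_1|$ is the same for $z$ as for $z_0$, so it lies in $[1/n,n]$. It therefore suffices to bound the quotient in the region $|w-\xi_1|,|w-\xi_2|\ge1/2$.

Put $v(w)=ve^{wN}$. Apply Lemma~\ref{lem:thick} at the two points of the arc where $Y=1$. Since $\|v\rho(\tau^k)\|\asymp\|v(k)\|$, we get $\|v(\xi_1)\|\ll n^{\beta_2}$ and $\|v(\xi_2)\|\ll n^{\beta_1}$. Hence $\|v(w)\|\ll W(w)$ on the two circles $|w-\xi_j|=1/2$. Outside these circles $\log\|v(w)\|-\log W(w)$ is subharmonic. It tends to $-\infty$ at infinity, because $\deg v\le2\ell_+<\beta_1+\beta_2$. By the maximum principle, $\|v(w)\|\ll W(w)$ throughout the region.

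Let $p(w)=v(w)c$. By \eqref{eq:cusp} and Lemma~\ref{lem:growth},
\begin{equation}\label{eq:poly}
Y^\alpha|\tilde f(w)-p(w)|\ll\|v(w)\|.
\end{equation}
So $Y^\alpha p(w)\ll W(w)$ on the arc, and it remains to prove this in the whole region.

Let $4\le R\le n/2$. On the subarc $R/2\le|w-\xi_1|\le R$ we have $Y\asymp R$ and $W\asymp R^{\beta_1}n^{\beta_2}$. As $p$ has bounded degree, Lagrange interpolation gives
\[
p(w)\ll R^{\beta_1-\alpha}n^{\beta_2}\qquad(|w-\xi_1|\le R).
\]
Taking $R=\max(4,|w-\xi_1|)$ settles the case $|w-\xi_1|\le n/2$. The case $|w-\xi_2|\le n/2$ is symmetric. In the remaining case put $R=|w-\xi_1|$, so that $W\asymp R^{2\alpha'}$, and let $m=\deg p$. Then
\[
Y^\alpha p(w)\ll R^\alpha n^{2\alpha'-\alpha}(R/n)^m\ll R^{2\alpha'},
\]
because $r/2+m\le\ell_0<\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
1) Since $0<\alpha'-\ell_f(x)<2\alpha'$, Lemmas~\ref{lem:ray} and \ref{lem:criterion} give $\beta(x)\ge\alpha'-\ell_f(x)$.

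Conversely, suppose that $\Re f_\alpha$ or $\Im f_\alpha$ is in $\mathcal C^\beta(x)$, with $\beta-\alpha\notin\Z$. Lemma~\ref{lem:criterion} gives $f^{(k)}(x+iy)\ll y^{\beta-\alpha-k}$ for $k>\beta$. Integrating $k$ times,
\begin{equation}\label{eq:taylor}
f(x+iy)=Q(y)+O(y^{\beta-\alpha}),
\end{equation}
where $Q$ is zero or a polynomial of degree less than $\beta-\alpha$. Choose $y_n\to0$ with $x+iy_n$ in the thick part. Lemma~\ref{lem:thick}, applied with $k$ and then with $0$, gives $f(x+iy_n)\ll y_n^{\beta-\alpha}$. Hence $Q=0$, and $\beta\le\alpha'-\ell_f(x)$.

2) Put $z=\gamma\sigma w$. As $z\to x$ we have $|z-x|\asymp1/|w|$ and $y\asymp Y/|w|^2$. The estimate \eqref{eq:poly} gives
\[
y^\alpha f(z)\ll|w|^{-2\alpha'}\big(|w|^J+|w|^{\alpha+m}\big),
\]
and Lemma~\ref{lem:criterion} yields the lower bound for $\beta(x)$.

Conversely, let $\beta$ be as in part 1. Apply Lemmas~\ref{lem:thick} and \ref{lem:criterion} at $\gamma\sigma(n+i)$, with $n\to\infty$. Since $\|f|\gamma\tau^n\|\asymp n^J$, we get $n^{J-2\alpha'}\ll n^{-\beta}$, so $\beta\le2\alpha-r-J$. If $m\ge0$, then $|f(x+iy)|\asymp y^{-r-m}$ for small $y$, and \eqref{eq:taylor} forces $\beta\le\alpha-r-m$.
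\end{proof}

Taking the minimum over the components, the exponent of $F_\alpha$ is $\alpha'-\ell_F(x)$. Lemma~\ref{lem:ray} also shows that the limsup defining $\ell_f(x)$ is unchanged if it is taken over a cone $|z-x|\le Cy$.

\section{Words in the group}\label{sec:words}

Let $I=[-1,1]$, and let $\Sigma$ be the semigroup of those $\gamma\in\Gamma$ that map $[-2,2]$ into $(-1,1)$. The pole of such a $\gamma$ lies outside $[-2,2]$, so $|\gamma'(z)|\asymp e^{-|\gamma|}$ for $|z|\le3/2$. Hence, for elements of $\Sigma$,
\[
|\gamma I|\asymp e^{-|\gamma|},\qquad|\gamma_1\gamma_2|=|\gamma_1|+|\gamma_2|+O(1),
\]
and $\gamma i$ is at bounded distance from $x+ie^{-|\gamma|}$ for all $x\in\gamma I$. By discreteness, a point lies in $\gamma I$ for only $O(1)$ elements $\gamma\in\Sigma$ with a given value of $\lfloor|\gamma|\rfloor$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item There is a finite set $\mathcal U\subset\Gamma$ such that every $\gamma\in\Gamma$ satisfies $u\gamma u'\in\Sigma$ for some $u,u'\in\mathcal U$.
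\item There is a finite set $\Omega\subset\Sigma$ of \emph{connectors} such that $\rho(\Omega)$ spans $\A$. Consequently, for all square matrices $A,B$ of the appropriate size,
\begin{equation}\label{eq:quasi}
\max_{\omega\in\Omega}\|A\rho_\nu(\omega)B\|\gg\|A\|\,\|B\|.
\end{equation}
\item For $1\le k\le n$, let $S_k\subset\Sigma$ satisfy $\big||\gamma|-L_k\big|\le\eta_k$ on $S_k$, where $\eta_k\ge1$. Put $T=\sum L_k$ and $\eta=\sum\eta_k$. Every word $\pi=\omega_1\gamma_1\cdots\omega_n\gamma_n$ with $\omega_k\in\Omega$ and $\gamma_k\in S_k$ has $|\pi|=T+O(\eta)$. For any interval $B$, at most $e^{O(\eta)}(1+|B|e^T)$ of these words have $\pi I\cap B\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I'=[-2,2]$. The pairs of fixed points of hyperbolic elements of $\Gamma$ are dense. So any proper closed arc of the circle $\partial\HH$ can be mapped by $\Gamma$ into any nonempty open arc.

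1) Choose $u_1',u_2'$ such that $u_1'I'$ and $u_2'I'$ are disjoint. For every $\gamma$, one of the arcs $\gamma u_j'I'$ occupies at most half of the circle. It therefore lies in one of finitely many fixed proper closed arcs, and each of these can be mapped into $(-1,1)$.

2) Given $\gamma$, choose $\gamma_1\in\Sigma$ so that $I'\cup\gamma\gamma_1I'$ is not the whole circle. Choose $\gamma_2$ mapping this union into $(-1,1)$. Then $\gamma_2$ and $\gamma_2\gamma\gamma_1$ lie in $\Sigma$, so $\Sigma$ generates $\Gamma$. The span of $\rho(\Sigma)$ is closed under products, and by Cayley--Hamilton it contains the inverses of its invertible elements. So it equals $\A$. Finally, $\rho_\nu(\Omega)$ spans a full matrix algebra, which gives \eqref{eq:quasi}.

3) The first assertion is clear. If $\pi I$ is to contain a given point, there are $O(\eta_k)$ choices for $(\omega_k,\gamma_k)$ once the earlier ones are known. This gives $e^{O(\eta)}$ words in all. An interval $\pi I$ that meets $B$ contains one of $e^{O(\eta)}(1+|B|e^T)$ equally spaced points.
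\end{proof}

We shall apply part 3 to random infinite words, with $L_n\to\infty$ and $\eta_n=o(L_n)$. Put $T_n=L_1+\dots+L_n$ and $\pi_n=\omega_1\gamma_1\cdots\omega_n\gamma_n$. The intervals $\pi_nI$ shrink to a point $x$. It is not a cusp, since the points $\pi_ni$ stay at bounded distance from the ray ending at $x$. Suppose that each sequence of \emph{letters} $(\gamma_1,\dots,\gamma_n)$ has probability at most $e^{-H_n}$. However the connectors are chosen, the law $\mu$ of $x$ then satisfies
\begin{equation}\label{eq:mass}
\mu(B)\le e^{-H_n+o(T_n)}\big(1+|B|e^{T_n}\big).
\end{equation}

To find letters, sort the elements of $\Gamma$ by the integers $L=\lfloor|\gamma|\rfloor$ and $G=\lfloor\log\|\rho_\nu(\gamma)\|\rfloor$. Let $n(L,G)$ be the size of a nonempty class. A \emph{limit pair} is a limit point of $(G/L,\ L^{-1}\log n(L,G))$ as $L\to\infty$. There are only $O(L)$ classes for each $L$, so
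\begin{equation}\label{eq:pairs}
P_\nu(t)=\max\{h+tg:\ (g,h)\text{ is a limit pair}\}\qquad(t\in\R).
\end{equation}
In particular the limit pairs lie in $K_\nu$. By part 1 of Lemma~\ref{lem:words}, \eqref{eq:pairs} also holds if we sort only the elements of $\Sigma$. It holds equally for $\rho$ and $P$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $(g,h)\in K_\nu$, there are nonempty sets $S(L)\subset\Sigma$ such that, as $L\to\infty$ and uniformly for $\gamma\in S(L)$,
\[
\log\#S(L)\ge hL-o(L),\qquad|\gamma|=L+o(L),\qquad\log\|\rho_\nu(\gamma)\|\ge gL-o(L).
\]
\item If $h=D_-(g)\ge0$, the same holds with the last condition replaced by $\log\|\rho(\gamma)\|\le gL+o(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $K'$ be the set of pairs $(g,h)$ for which such sets exist. It is stable under decreasing $g$ or $h$, and $h\le1$ on it.

Given several sets of letters, form one word for each choice of letters, choosing the connectors successively by \eqref{eq:quasi}. By part 3 of Lemma~\ref{lem:words}, the lengths add up, and so do the lower bounds for the logarithms of the cardinalities and of the norms. The total error is $O(\eta)$. Joining two sets shows that $K'$ is convex. Joining many copies of one set, which varies slowly with $L$, shows that $K'$ is closed and contains the limit pairs of $\Sigma$. So $\sup_{K'}(h+tg)\ge P_\nu(t)$ by \eqref{eq:pairs}.

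Suppose that $(g,h)\in K_\nu\setminus K'$. Separating it from $K'$ gives $b,t\ge0$ with $bh+tg>\sup_{K'}(bh'+tg')$. Since $h'\le1$ on $K'$, we may increase $b$ slightly, and so normalize $b=1$. Then $h+tg>P_\nu(t)$, a contradiction.

2) The proof is the same, with $t\le0$ and with submultiplicativity of the norm in place of \eqref{eq:quasi}.
\end{proof}

\section{Spectrum of singularities}\label{sec:spectrum}

In this section, sets defined through $\ell_F$ or $\ell_f$ contain no cusps.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item We have $\dim_H\{\ell_F\le\ell\}\le D_-(\ell)$, and $D_-(\ell)\in[0,1]\cup\{-\infty\}$.
\item If $\mathcal E=\{\ell_F\ge\ell\}$ is nonempty, there is a route with at most $2\dim V$ pieces, gain at least $\ell$ and value at least $\dim_H\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Let $\Gamma_\eps$ be the set of $\gamma$ with $\|\rho(\gamma)\|\le e^{(\ell+\eps)|\gamma|}$. If $\ell_F(x)\le\ell$, then Lemma~\ref{lem:thick} gives infinitely many $\gamma\in\Gamma_\eps$ with $|x-\gamma i|\ll e^{-|\gamma|}$. For $t\le0$, comparison with \eqref{eq:poincare} shows that $\sum_{\Gamma_\eps}e^{-s|\gamma|}$ converges when $s>P(t)-t(\ell+\eps)$. This bounds the dimension. If $D_-(\ell)<0$, then $\Gamma_\eps$ is finite for some $\eps$. In that case the set is empty and $P(t)\le1+t(\ell+\eps)$ for $t\le0$, so $D_-(\ell)=-\infty$.

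2) Let $x$ range over a bounded part of $\mathcal E$, and enlarge $Y_0$ so that $x+i$ is in the thick part. Put $\ell'=\ell-\eps$. There are points $z=x+iy$ with $y$ arbitrarily small and $\Phi_F(z)\ge y^{-\ell'}$. We shall read an approximate route from the segment joining $x+i$ to $z$.

\emph{The last excursion.} If $z$ is in the thick part, then $\|\rho(\gamma)\|\gg e^{\ell'|\gamma|}$ for some $\gamma$ with $\gamma i$ at bounded distance from $z$. Otherwise use \eqref{eq:entry}, and put $|w|=e^\lambda$ and $Y=e^\theta$, so that $0\le\theta\le\lambda$. Then $\log(1/y)=|\gamma|+2\lambda-\theta+O(1)$. The pole of $\gamma\sigma$ is $O(1)$, so $|x-\gamma\ca|\ll e^{-|\gamma|-\lambda}$. By \eqref{eq:cusp},
\[
e^{\ell'(|\gamma|+2\lambda-\theta)}\ll\sum_je^{j\lambda+r\theta/2}\Big(\|\rho(\gamma)N^jc\|+e^{-\kappa Y}\|\rho(\gamma)N^j\|\Big).
\]
The inequality holds with a single term on the right. If that term contains $e^{-\kappa Y}$, the inequality persists when we delete this factor and put $\theta=0$. Otherwise the logarithms of both sides are affine in $\theta$, so it persists for $\theta=0$ or for $\theta=\lambda$. Thus, for some $j$,
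\begin{equation}\label{eq:last}
e^{j\lambda}\|\rho(\gamma)N^j\|\gg e^{\ell'(|\gamma|+2\lambda)}\quad\text{or}\quad e^{(r/2+j)\lambda}\|\rho(\gamma)N^jc\|\gg e^{\ell'(|\gamma|+\lambda)}.
\end{equation}
Accordingly we end the route with a piece of kind II or III, with legs of duration $\lambda$.

\emph{The factorization of $\gamma$.} Mark $O(|\gamma|)$ points on the segment, from $x+i$ to the point near $\gamma i$. Do this so that consecutive marks are either within distance $1$ in the thick part, or are the two ends of an excursion into a horoball. Approximating the marks by points of $\Gamma i$ gives $\gamma=u_1\cdots u_n$ with $n\ll|\gamma|$. Each $u_k$ either lies in a fixed finite set, or equals $u\tau_\ca^mu'$ with $u,u'$ in that set. In the second case the excursion has length $2\log(1+|m|)+O(1)$.

Let $\bar\rho(u)$ be the component of $\rho(u)$ in $\mathcal S$. The map $\bar\rho$ is multiplicative. Expand the product of the $\rho(u_k)=\bar\rho(u_k)+R_k$. Since $\Rad^{\dim V}=0$, only terms with fewer than $\dim V$ factors $R_k$ survive. In these, substitute $R_k=\rho(u_k)-\bar\rho(u_k)$. This expresses $\rho(\gamma)$ as a signed sum of $|\gamma|^{O(1)}$ products
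\[
\bar\rho(\gamma_0)\rho(u_{k_1})\bar\rho(\gamma_1)\cdots\rho(u_{k_q})\bar\rho(\gamma_q),\qquad q<\dim V,
\]
where $\gamma=\gamma_0u_{k_1}\gamma_1\cdots u_{k_q}\gamma_q$. Split each $\bar\rho(\gamma_l)$ as $\sum_\nu e_\nu\bar\rho(\gamma_l)$. Split each $\rho(u\tau^mu')$ as $\sum_jm^jA_jN^jA_j'$, with bounded $A_j,A_j'\in\A$.

Up to a factor $|\gamma|^{O(1)}$, one of the resulting terms satisfies the inequality found for $\rho(\gamma)$. Each $\gamma_l$ in this term gives a piece of kind I, of duration $|\gamma_l|$ and gain $\log\|\rho_\nu(\gamma_l)\|$. Each $u\tau^mu'$ gives a piece of kind II, with legs of duration $\log(1+|m|)$. There are at most $2\dim V$ pieces, including the last one. Their labels satisfy \eqref{eq:adm}, because the term is nonzero.

\emph{Counting.} Call a \emph{pattern} the list of labels, together with the integer parts $T_a$ and $G_a$ of the durations and gains of the legs. Put $T=\sum T_a$. The partial products of $\gamma$ follow a geodesic, so the durations add up with error $O(1)$. Hence $\sum G_a\ge(\ell-2\eps)T$ when $T$ is large.

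Put $n_a=n(T_a,G_a)$ for a leg of kind I, $n_a=1$ for an ascent, and $n_a=e^{T_a}$ for a descent. For each $b$, the points $x$ with a given pattern can be covered by
\[
O(n_1\cdots n_b)\ \text{ intervals of length }\ O(e^{-T_1-\dots-T_b}).
\]
Indeed, after a leg of kind I or a descent, the product of the factors so far locates $x$ with this accuracy. After an ascent, the earlier factors determine $O(1)$ possible cusps, and $x$ is this close to one of them. For the descent in the last piece, subdivide the previous cover.

Let $0\le s<\dim_H\mathcal E$, and take a bounded part of $\mathcal E$ of dimension greater than $s$. Each of its points has patterns with arbitrarily large $T$, and there are only $T^{O(1)}$ patterns for each $T$. So there are patterns with arbitrarily large $T$ for which
\[
\sum_{a\le b}(\log n_a-sT_a)\ge-\eps T\qquad\text{for every }b.
\]
If $\dim_H\mathcal E=0$, this is trivial with $s=0$. Divide by $T$, and pass to a subsequence as $T\to\infty$, $\eps\to0$ and $s\to\dim_H\mathcal E$. The legs of kind I with positive limiting duration give limit pairs, which lie in $K_\nu$. Legs of limiting duration zero contribute nothing. The limit is the required route.
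\end{proof}

\begin{proposition}\label{prop:lower}
Given a route of gain at least $\ell$ and value $s$, there are $f\in V$ and a probability measure $\mu$ on $\{\ell_f\ge\ell\}$ that vanishes on all sets of dimension less than $s$. Any generator of $V$ may be taken as $f$.
\end{proposition}

\begin{proof}
Discard the pieces of duration zero, which preserves \eqref{eq:adm}. Consider the nonzero products
\[
X=B_1X_1B_2X_2\cdots B_pX_p,\qquad B_a\in\Rad^{k_a},
\]
where $\Rad^0=\A$. Fix one for which $\sum k_a$ is maximal. Choose $f=vF$ and $A_0\in\A$ with $vA_0X\neq0$. If $f$ is a given generator, such an $A_0$ exists because $v\A$ contains every row vector.

For each $\ca$ choose $u,u'\in\Gamma$ with $u\ca\in(-1,1)$ and $\ca\notin u'[-2,2]$. For large $m$ we have $u\tau^mu'\in\Sigma$ and $|u\tau^mu'|=2\log m+O(1)$.

\emph{The word.} We build a random infinite word in stages, indexed by the large integers $k$. Stage $k$ follows the route at scale $k!$, and appends $\omega_1\gamma_1\cdots\omega_p\gamma_p$ to the word $\pi$ already built. The element $\gamma_a$ is obtained from the $a$-th piece, whose legs have duration $L$, as follows. All draws are independent and uniform.

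For a piece of kind I with rates $(g,h)$, draw $\lfloor L(k-1)!\rfloor$ letters from the set $S(k)$ of Lemma~\ref{lem:blocks}. Join them using \eqref{eq:quasi}, so that
\[
\log\|\rho_\nu(\gamma_a)\|\ge gLk!-o(k!).
\]
For a piece of kind II or III, put $M=\lfloor e^{Lk!}\rfloor$ and draw an integer $m\in[M,2M)$. Let $\gamma_a$ be the single letter $u\tau^{m+lM}u'$. The integer $0\le l<\dim V$ and the connectors $\omega_a$ remain to be chosen.

\emph{Growth.} Put $Z_a=\rho(\gamma_a)$ for kinds I and II. For kind III put $Z_a=\rho(u)e^{wN}c$, with $w=i(1+l)M$. We claim that for each $a$ some multiple $\lambda_a(X_a+R_a)$ is a sum of boundedly many terms $AZ_aA'$. Here $A,A'\in\A$ are bounded, $A'$ is absent for kind III, and $l$ may vary from term to term. The quantities $\lambda_a$ and $R_a$ are as follows.

For kind I, let $\lambda_a$ be an entry of $\rho_\nu(\gamma_a)$ of largest modulus, say in position $(b,b')$. With $e_{cd}$ the matrix units of $e_\nu\mathcal S$,
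\[
\sum_ce_{cb}\,\rho(\gamma_a)\,e_{b'c}=\lambda_a(e_\nu+R_a),\qquad R_a\in e_\nu\Rad e_\nu.
\]
For kinds II and III, take $\lambda_a=M^j$ and $R_a=0$. Inverting a Vandermonde matrix expresses $M^jN^j$ as a bounded linear combination of the matrices $e^{(m+lM)N}$, and also of the matrices $e^{i(1+l)MN}$. Lemma~\ref{lem:cusp} then proves the claim.

Since $R_a=R_aX_a$ for kind I, and $B_aR_a\in\Rad^{k_a+1}$, the maximality of $\sum k_a$ gives
\[
B_1(X_1+R_1)\cdots B_p(X_p+R_p)=X.
\]
Multiply this by $\lambda_1\cdots\lambda_p$, and on the left by $v\rho(\pi)\cdot\rho(\pi)^{-1}A_0$. Insert the sums above, and expand the matrix in front of each $Z_a$ in terms of $\rho(\Omega)$. The coefficients are $e^{O(|\pi|)}=e^{o(k!)}$ for the first matrix and bounded for the others. So for some choice of the connectors and of the integers $l$,
\[
\|v\rho(\pi)\rho(\omega_1)Z_1\cdots\rho(\omega_p)Z_p\|\ge e^{-o(k!)}|\lambda_1\cdots\lambda_p|.
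\]
We make this choice. Let $x$ be the point defined by the infinite word.

If there is no piece of kind III, the new word $\pi'$ has $|\pi'|=k!+o(k!)$ and $\|f|\pi'\|\ge e^{\ell k!-o(k!)}$. Lemma~\ref{lem:thick} gives $\ell_f(x)\ge\ell$.

If there is one, consider $z=\pi\omega_1\gamma_1\cdots\omega_pu\sigma w$, with $w=i(1+l)M$. Both $u\sigma w$ and $\gamma_pI$ are within $O(1/M)$ of $u\ca$, and $\Im(u\sigma w)\asymp1/M$. Hence $|z-x|\ll y$ and $y=e^{-k!+o(k!)}$. Evaluate $\Phi_f(z)$ by \eqref{eq:cusp}. The term $E(w)$ contributes $e^{O(k!)-\kappa M}$, which is negligible, and $Y^{r/2}$ supplies a factor $M^{r/2}$. So $\Phi_f(z)\ge e^{\ell k!-o(k!)}$, and again $\ell_f(x)\ge\ell$.

\emph{Dimension.} We may assume $s>0$, so that the route begins with a piece of kind I. Each letter determines the value that was drawn. So in \eqref{eq:mass}, a letter from $S(k)$ adds $k$ to $T_n$ and at least $hk-o(k)$ to $H_n$. A parabolic letter adds $2\log M$ to $T_n$ and $\log M$ to $H_n$. By the definition of the value, $H_n\ge sT_n-o(T_n)$ for all $n$. If the next letter is parabolic, then $\log M\ll T_n$ and moreover
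\[
H_n\ge s(T_n+\log M)-o(T_n).
\]

Let $|B|=e^{-R}$ with $T_n\le R<T_{n+1}$. If the next letter is not parabolic then $R\sim T_n$. In that case, and also when it is parabolic and $R\le T_n+\log M$, \eqref{eq:mass} at index $n$ gives $\mu(B)\le e^{-sR+o(R)}$. In the remaining case, \eqref{eq:mass} at index $n+1$ gives
\[
\mu(B)\le e^{-H_n-(R-T_n-\log M)+o(R)}\le e^{-sR+o(R)}.
\]
The mass distribution principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:local}, $d(\delta)=\dim_H\{\ell_F=\ell\}$. The two propositions show that $\dim_H\{\ell_F\ge\ell\}=D_+(\ell)$, and that the supremum is attained as stated. They also give $d(\delta)\le\min\{D_-(\ell),D_+(\ell)\}$. There is nothing more to prove if $D_+(\ell)=-\infty$.

Suppose $0\le D_+(\ell)<1$. We claim that $D_+(\ell')<D_+(\ell)$ for $\ell'>\ell$. Take an optimal route for $\ell'$, if there is one, and let $s'<1$ be its value. Since $\sum e_\nu=1$, we may put some label $e_\nu$ in front of it without violating \eqref{eq:adm}. Give the new leg rates $(-\ell_0,1)$ and a small duration $\theta$, and rescale the others. The new route has gain at least $\ell$ and value at least $\theta+(1-\theta)s'>s'$. This proves the claim.

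Now apply Proposition~\ref{prop:lower} to an optimal route for $\ell$. By the claim, $\mu$ vanishes on each set $\{\ell_F\ge\ell+1/n\}$. Since $\ell_f\le\ell_F$, it is carried by $\{\ell_f=\ell_F=\ell\}$. This proves the formula in this case, and also the assertion about generators.

Finally suppose $D_+(\ell)=1$. We may assume $s=D_-(\ell)\ge0$. In an optimal route every leg of positive duration is of kind I and has $h=1$, and one of them has $g\ge\ell$. So Lemma~\ref{lem:blocks} gives sets $S^+(L)$ with
\[
\log\#S^+(L)\ge L-o(L),\qquad\log\|\rho_\nu(\gamma)\|\ge\ell L-o(L).
\]
It also gives sets $S^-(L)$ with
\[
\log\#S^-(L)\ge sL-o(L),\qquad\log\|\rho(\gamma)\|\le\ell L+o(L).
\]
Build a random word with $L_n=n$, and put $\Lambda_n=\log\|\rho(\pi_n)\|-\ell T_n$. If $\Lambda_{n-1}>0$, draw $\gamma_n$ uniformly from $S^-(n)$ and use any connector. Otherwise draw it uniformly from $S^+(n)$, and choose the connector by \eqref{eq:quasi} with $A=\rho_\nu(\pi_{n-1})$ and $B=\rho_\nu(\gamma_n)$.

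In the first case $\Lambda_n\le\Lambda_{n-1}+o(n)$, and in the second $\Lambda_n\le O(n)$. Hence $\limsup\Lambda_n/T_n\le0$. Equality holds if the first case occurs infinitely often. It holds otherwise too, because then $\log\|\rho_\nu(\pi_n)\|\ge\ell T_n-o(T_n)$.

The part of the ray between the heights $e^{-T_n}$ and $e^{-T_{n+1}}$ is within distance $o(T_n)$ of $\pi_ni$. So Lemmas~\ref{lem:thick} and \ref{lem:growth} give $\ell_F(x)=\ell$ for every word. By \eqref{eq:mass}, $\mu(B)\le|B|^{s-o(1)}$, and therefore $d(\delta)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
By Burnside's theorem $\A$ is a full matrix algebra. So there is one constituent, $\rho_1=\rho$, and \eqref{eq:adm} holds for all nonzero labels. Put $P^*(t)=\max\{P(t),t\ell_0\}$. For $t\le0$ we have $P(t)\ge t\ell_+\ge t\ell_0$, so $P^*(t)=P(t)$. By Theorem~\ref{thm:general} it suffices to show that $D_+(\ell)$ equals
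\[
s=\inf_{t\ge0}\big(P^*(t)-t\ell\big).
\]

For $t\ge0$, the mean of $h+tg$ over any piece of a route is at most $P^*(t)$. For kind II this is the last assertion of Lemma~\ref{lem:cusp}. The value of a route is at most $\sum L_ah_a$, so $D_+(\ell)\le s$. If $s<0$ then $\ell>\ell_0$, and both sides are $-\infty$ because $P^*(t)\le1+t\ell_0$.

Let $s\ge0$, and let $K$ be the convex hull of $K_1$ and the point $(\ell_0,0)$. Every point of $K$ is the pair (gain, value) of a route. If $\ell_0=\ell_+$, then $K=K_1$ and one leg suffices. Otherwise follow a leg of kind I by a leg of kind III with $r/2+j=\ell_0$. By \eqref{eq:pairs}, $\max_K(h+tg)=P^*(t)$ for $t\ge0$. The separation argument of Lemma~\ref{lem:blocks} now gives a point of $K$ with $g\ge\ell$ and $h\ge s$.
\end{proof}

\section{Scalar multipliers}\label{sec:scalar}

Let $\Gamma$ have finite index in $\PSL_2(\Z)$, and let $F=f$ be scalar, with multiplier $\chi$. Let $p_n/q_n$ be the convergents of an irrational $x$. Write $p_n/q_n=\gamma_n\ca_n$, where $\gamma_n\in\Gamma$ and $\ca_n$ is one of the chosen cusps. Put $\chi_n=|\chi(\gamma_n)|$, which is well defined by Lemma~\ref{lem:cusp}. Put $\epsilon_n=0$ if $f$ is cuspidal at $\ca_n$, and $\epsilon_n=1$ otherwise.

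\begin{corollary}\label{cor:cf}
The H\"older exponent of $f_\alpha$, $\Re f_\alpha$ and $\Im f_\alpha$ at $x$ is
\[
\alpha-\frac r2-\limsup_{n\to\infty}\max\left\{\frac{\log\chi_n}{2\log q_n},\ \frac{\log\chi_n+\epsilon_n\frac r2\log(q_{n+1}/q_n)}{\log(q_nq_{n+1})}\right\}.
\]
\end{corollary}

\begin{proof}
Recall that $|x-p_n/q_n|\asymp1/(q_nq_{n+1})$. For $q_{n+1}^{-2}\le y\le q_n^{-2}$, it follows that $x+iy=\gamma_n\sigma_{\ca_n}w$ with $Y\asymp\min(q_n^{-2}/y,\ q_{n+1}^2y)$. Hence $\Phi_f(x+iy)\ll\chi_nY^{\epsilon_nr/2}$. This order is attained when $\epsilon_n=1$ and $Y$ is large. By Lemma~\ref{lem:thick} it is also attained near both ends of the range, so $\chi_{n+1}\asymp\chi_n$. The logarithm of the bound is piecewise affine in $\log y$, with corners at $y=q_n^{-2}$ and, if $\epsilon_n=1$, at $y=1/(q_nq_{n+1})$. The limsup in Theorem~\ref{thm:local} can therefore be taken along these corners. When $\epsilon_n=0$, the second quotient lies between the values at the two ends and changes nothing.
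\end{proof}

When $|\chi|=1$ this is Pastor's formula \cite[Theorem 3]{Pa}. Suppose instead that $|\chi(\gamma)|\ne1$ for some $\gamma$. The powers of $\gamma$ show that $\ell_+>0$. The substitution $\gamma\mapsto\gamma^{-1}$ shows that the convex function $P$ is even, and $|t|\ell_+\le P(t)\le1+|t|\ell_+$. By Theorem~\ref{thm:irred}, the exponents at irrational points fill the interval
\[
[\alpha-\alpha_0,\ \alpha-r/2+\ell_+].
\]
On this interval $d$ is concave, equals $1$ at $\alpha-r/2$, and is positive in the interior.

Examples are the functions $f=f_0\exp\big(\int_{i\infty}^z\varphi\big)$, where $f_0$ is a classical modular form and $\varphi\neq0$ is a cusp form of weight $2$, say for $\Gamma_0(11)$. They have ordinary Fourier expansions, and they have moderate growth because $y|\varphi|$ is bounded. The multiplier is not unimodular, since the periods of $\varphi$ cannot all be purely imaginary. If $f_0$ is a cusp form then so is $f$, yet $f_\alpha$ has a continuum of exponents.

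\section{Two vector-valued examples}\label{sec:log}

Let $\Delta$ be the discriminant, $\vartheta_3(z)=\sum_{n\in\Z}e^{\pi in^2z}$ and $\vartheta_4(z)=\vartheta_3(z+1)$. Consider
\[
f=\Delta\log(\vartheta_4/\vartheta_3),
\]
which has an ordinary Fourier expansion. The function $(\vartheta_4/\vartheta_3)^4$ is invariant under $\Gamma(2)$ and has no zeros in $\HH$. It has a zero at one cusp and a pole at another. So in weight $12$ we have $f|\gamma=f+\phi(\gamma)\Delta$, for a homomorphism $\phi$ that is nonzero on some parabolic element. The word length of $\gamma$ in the usual generators of $\Gamma(2)$ is $O(e^{|\gamma|/2})$, and hence so is $\phi(\gamma)$. Thus $F=(f,\Delta)^{\mathsf T}$ is a cusp form with $\ell_0=\ell_+=1/2$. Moreover $\ell_F=\ell_f\ge0$, because $\ell_\Delta=0$ and $\|f|\gamma\|\ge\|f\|$.

The only constituent is trivial, so $K_1=[-1/2,0]\times[0,1]$. Since $\Rad^2=0$, a route has at most one piece of positive gain, and that piece is of kind II with $j=1$. If its legs have duration $L$, the route has gain at most $L$ and value at most $(1-2L)/(1-L)$. Both bounds are attained by placing before it one leg with rates $(0,1)$. For $\alpha>13/2$, the spectrum of $f_\alpha$ is therefore
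\[
d(\delta)=\frac{1-2\ell}{1-\ell},\qquad\ell=\alpha-6-\delta\in[0,1/2],
\]
and $d(\delta)=-\infty$ for other $\delta$.

On the other hand, $P(t)\ge\max\{1,(1+t)/2\}$ for $t\ge0$, and $D_-(\ell)=1$ for $\ell\geq0$ because $\ell_F=0$ almost everywhere. So the formula of Theorem~\ref{thm:irred} would give at least $1-\ell$. This is too large for every $\ell\in(0,1/2]$, so irreducibility cannot be dropped from that theorem.

Finally, $F=(\Delta',z\Delta'+12\Delta)^{\mathsf T}$ is a cusp form of weight $13$ for the modular group, whose multiplier is the standard representation. Here $P(t)=1+t/2$, so $F_\alpha$ has exponent $\alpha-7$ at every irrational point. Fix an irrational $x_0$ and put $f=(z-x_0)\Delta'+12\Delta$. Then $f(x_0+iy)\ll y^{-6}$, so $f_\alpha$ has exponent at least $\alpha-6$ at $x_0$. Hence the last assertion of Theorem~\ref{thm:general} does not extend to the range $D_+(\ell)=1$, even with $D_+$ replaced by $\min\{D_-,D_+\}$.

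\end{document}
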